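# The index of transversally elliptic operators with potentials on arbitrary manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman proved that on a complete $G$-manifold the $L^2$-index of a Dirac operator, deformed by a vector field tangent to the orbits, equals Atiyah's topological index. We prove this equality for every first-order transversally elliptic operator, and every suitably rescaled potential for which the topological index is defined, on a possibly incomplete manifold. In Braverman's own setting we remove all conditions on the derivative of the rescaling function. We also answer his question of whether the kernel and the cokernel separately have distributional characters. They need not, but they do for rapidly growing rescalings, and we find the optimal growth exponent. As applications we obtain topological formulas for two indices of proper actions of non-compact groups.

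## 1. Introduction

Let a compact Lie group $G$ act isometrically on an $n$-dimensional Riemannian manifold $M$ without boundary. Unless stated otherwise, bundles, metrics, operators, subsets of $M$ and real functions on $M$ are $G$-invariant. Let $T_G^*M$ be the set of covectors annihilating the orbits.

Let $p$ be an odd self-adjoint symbol on a Hermitian bundle $E=E^+\oplus E^-$, invertible on $T^*_GM$ outside a compact subset. Its component $p^+:E^+\to E^-$ defines a class in $K_G(T_G^*M)$. Restrict this class to a large relatively compact open subset of $M$, and extend it by zero to a closed $G$-manifold containing that subset. The index of a transversally elliptic operator representing the result is the *topological index* $\operatorname{ind}^{\rm top}_G(p)$. It is a formal integer combination of irreducible representations, independent of the choices [At, Thm. 3.7].

### 1.1. Previous results

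In *Braverman's setting*, $D$ is the Dirac operator of a Clifford connection $\nabla$, and $\mathbf v:M\to\mathfrak g$ is an equivariant map whose induced vector field $v$ has compact zero set. Write $\mu(\mathbf v)=\nabla_v-L_{\mathbf v}\in\operatorname{End}E$, where $L$ is the infinitesimal action on sections, and put
$$\nu=|\mathbf v|+\|\nabla v\|+\|\mu(\mathbf v)\|.$$
A smooth $f\ge0$ is *admissible* if, at infinity,
$$\frac{f^2|v|^2}{|df||v|+f(\nu+|v|+1)+1}\longrightarrow\infty. \tag{1}$$
Braverman's theorem [Br1, Thms. 2.9 and 5.5] assumes that $M$ is complete and $f$ is admissible. It states that $D+ifc(v)$ has an $L^2$-kernel with finite multiplicities, and that its index is $\operatorname{ind}^{\rm top}_G(ic(\xi+v))$.

The strongest related results known to me are the following.

* Ma–Zhang [MZ] and Loizides–Rodsphon–Song [LRS] gave new proofs. The latter factor the index as a Kasparov product, for complete $M$ and admissible $f$. Fujita [Fu] treated another orbital deformation for tori.
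* Hochs–Song [HS2, §3.2] proved isotypic Fredholmness when an anticommuting Callias potential is added to $ic(v)$, again under a condition like (1).
* Hochs–Mathai [HM], Braverman [Br2] and Hochs–Song [HS1] defined analytic indices for proper actions of non-compact groups. The last is reduced to [Br1] in [HS2, §3.3], provided $\mathbf v$ maps a global slice into the Lie algebra of a maximal compact subgroup.
* Without a group there are Callias-type theorems (see [Bu, CN]) and the Fedosov–Hörmander theorem on $\mathbb R^n$ [Hö].

The introduction of [Br1] asks whether the characters of the kernel and the cokernel separately converge to distributions on $G$. I know of no earlier answer.

### 1.2. New results

Let $D$ be any odd, formally self-adjoint, first-order differential operator on $E$. Define its symbol by $\sigma(d\phi)=i[D,\phi]$. Let $\Psi$ be a smooth odd self-adjoint endomorphism of $E$.

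**Definition.** The pair $(D,\Psi)$ is *tamed* if:

* **(T1)** $\sigma(\xi)$ is invertible for $0\ne\xi\in T_G^*M$;
* **(T2)** there is a compact $K\subset M$ such that $\sigma(\xi)+\Psi(x)$ is invertible for all $x\notin K$ and $\xi\in (T_G^*M)_x$.

Given (T1), condition (T2) says exactly that $\operatorname{ind}_G^{\rm top}(\sigma+\Psi)$ is defined. No algebraic relation between $\sigma$ and $\Psi$ is assumed. Braverman's pair $(D,ic(v))$ is tamed, because $(\sigma+\Psi)^2=|\xi|^2+|v|^2$ on $T^*_GM$.

Put $D_f=D+f\Psi$ and $\operatorname{ind}_GD_f=[\ker D_f^+]-[\ker D_f^-]$, with kernels taken in $L^2$.

Fix an invariant inner product on $\mathfrak g$. Let $L_1,\dots,L_d$ be the infinitesimal actions of an orthonormal basis, and $X_1,\dots,X_d$ the corresponding vector fields. For $\Lambda\ge1$, let $\mathcal H_\Lambda\subset L^2$ be the sum of the isotypic components on which $-\sum L_k^2\le\Lambda^2$. Thus
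$$\|Lu\|^2:=\sum\|L_ku\|^2\le\Lambda^2\|u\|^2\qquad(u\in\mathcal H_\Lambda).$$

**Theorem A.** *For every tamed pair there is a continuous $\kappa:M\to[1,\infty)$ with the following property. If $f$ is smooth and*
$$f\ge\kappa,\qquad \kappa|df|\le f^2\qquad\text{outside a compact set}, \tag{2}$$
*then:*

1. *$D_f$ is essentially self-adjoint on $C_c^\infty$ and has compact resolvent on each $\mathcal H_\Lambda$.*
2. *$\operatorname{ind}_GD_f=\operatorname{ind}^{\rm top}_G(\sigma+\Psi)$.*
3. *$D_f|_{\mathcal H_\Lambda}$ has $O(\Lambda^n\log\Lambda)$ eigenvalues in $[-\Lambda,\Lambda]$. Both $\ker D_f^+$ and $\ker D_f^-$ have distributional characters. For every $s>0$, the supertrace $g\mapsto\operatorname{Str}(g\,e^{-sD_f^2})$ is a distribution on $G$, equal to the character of the topological index.*

Functions satisfying (2) always exist (Lemma 2). The function $\kappa$ is built from the constants in local elliptic estimates. In Braverman's setting there is an explicit condition that does not involve $df$.

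**Theorem B.** *Work in Braverman's setting. If $M$ is complete, put $\omega=1$. Otherwise put $\omega=1/\delta$, where $\delta:M\to(0,1]$ is any smooth function with $|d\delta|\le1$ that tends to $0$ at infinity. Then conclusions 1 and 2 of Theorem A hold for every measurable, locally bounded $f$ such that*
$$\frac{f|v|^2}{\nu+\omega|v|}\longrightarrow+\infty\quad\text{at infinity}. \tag{3}$$

For complete $M$, condition (1) implies (3), so Theorem B contains Braverman's theorem. It is strictly stronger: for the circle acting on $\mathbb C$, it allows $f=2+\sin(e^{|z|^2})$. The limit in (3) cannot be replaced by a large lower bound. Indeed, on the flat cylinder, a constant integer $f$ makes $D_f^+$ equal to $d/dx$ on one isotypic component.

**Theorem C.** *Work in Braverman's setting.*

1. *Let $N_2,N_3,\dots$ be arbitrary positive integers. Let $G=S^1$ rotate the last factor of the flat manifold $\mathbb R\times T^3$. There are a Clifford connection and an admissible $f$ such that, for every $k\ge2$, the $k$-th character occurs at least $N_k$ times in both $\ker D_f^+$ and $\ker D_f^-$.*
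2. *On any $M$, one can choose $\kappa$ so that the following holds. If $f$ satisfies (2), and $|df|=O(f^{1+\varepsilon})$ at infinity for every $\varepsilon>0$, then*
$$\dim(\ker D_f\cap\mathcal H_\Lambda)=O(\Lambda^{n/2+\varepsilon})\quad\text{for every }\varepsilon>0.$$
*Such $f$ exist, and the exponent $n/2$ is optimal for every even $n$.*

Taking $N_k=2^k$ answers Braverman's question negatively. Theorem A(3) answers it positively under (2). Section 7 gives the applications to non-compact groups, and shows that every transversally elliptic index occurs in Theorem A.

The proofs adapt several classical ideas: Agranovich–Vishik ellipticity with a parameter, IMS localization, the relative index method of Gromov–Lawson and Bunke [Bu], and Agmon-type cutoffs as in [NNO]. They do not use Braverman's index theorem or cobordism invariance.

## 2. Local estimates

Fix a tamed pair, a non-empty $K$ as in (T2), and a Hermitian connection $\nabla$ on $E$. Write $H^1_c$ for the compactly supported $H^1$ sections, and put
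$$\mathcal N_f(u)=\|D_fu\|^2+\|Lu\|^2+\|u\|^2.$$
Multiplication by a bounded invariant function commutes with each $L_k$ and preserves $\mathcal H_\Lambda$.

**Lemma 1.** *Let $Y\subset M$ be compact.*

(a) *Let $f\in L^\infty_{\rm loc}$. If $u\in\mathcal H_\Lambda$ and $D_fu\in L^2$, then $u\in H^1_{\rm loc}$. For $u\in H^1$ supported in $Y$, we have $\|\nabla u\|^2\le C(Y,f)\,\mathcal N_f(u)$.*

(b) *If $Y\cap K=\emptyset$, there is $C_Y\ge1$ with the following property. If $f$ is positive and Lipschitz near $Y$, and $|df|\le f^2/C_Y$ almost everywhere on $Y$, then*
$$\|\nabla u\|^2+\|fu\|^2\le C_Y\,\mathcal N_f(u)$$
*for all $u\in H^1$ supported in $Y$.*

*Proof.* By (T1), the system $(D,L_1,\dots,L_d)$ has injective principal symbol. So (a) is elliptic regularity.

For (b), first let $f=\tau>0$ be constant. For $x\notin K$, the map
$$e\mapsto\big((\sigma(\xi)+\tau\Psi(x))e,\ \xi(X_1)e,\dots,\xi(X_d)e\big)$$
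is injective whenever $\tau\ge0$ and $(\xi,\tau)\ne0$, by (T1) and (T2). By homogeneity and compactness, it is bounded below by a constant times $|\xi|+\tau$.

Plancherel's theorem now gives the estimate for the system with coefficients frozen at $x$. On a small ball, unfreezing the coefficients costs at most $\varepsilon(\|\nabla u\|+\tau\|u\|)+C\|u\|$. Commutators with a finite, non-invariant partition of unity do not depend on $\tau$. Hence, uniformly in $\tau$,
$$\|\nabla u\|^2+\tau^2\|u\|^2\le C\,\mathcal N_\tau(u). \tag{4}$$

For variable $f$ we localize in the values of $\log f$. Choose a real $\theta\in C_c^\infty(\mathbb R)$ with $\int\theta^2=1$, supported in $\{y:|e^y-1|\le\varepsilon\}$. Put $u_s=\theta(\log f-s)u$ for $s\in\mathbb R$.

On the support of $u_s$ we have $|f-e^s|\le\varepsilon e^s$. Apply (4) with $\tau=e^s$. If $\varepsilon$ is small, depending only on $Y$, the term $(f-\tau)\Psi u_s$ can be absorbed. This gives
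$$\|\nabla u_s\|^2+\|fu_s\|^2\le C'\mathcal N_f(u_s).$$
Integrate in $s$. The cross terms vanish because $\int\theta\theta'=0$, so
$$\|\nabla u\|^2+\|fu\|^2\le C'\mathcal N_f(u)+C''\big\|f^{-1}|df|\,u\big\|^2.$$
The constants do not depend on $f$. Take $C_Y\ge\max(1,2C',\sqrt{2C''})$. ∎

**Lemma 2.** *Let $\kappa\ge1$ be continuous and $Y$ compact. There is a smooth $h>0$, constant near $Y$ and tending to $0$ at infinity, with $h+|dh|\le1/\kappa$. The function $f=e^{1/h}$ satisfies*
$$f\ge\kappa,\qquad \kappa|df|\le f(\log f)^2\le f^2.$$

*Proof.* Take a locally finite partition of unity $(\psi_j)_{j\ge0}$ with compact supports and $\psi_0=1$ near $Y$. Put $h=\sum\varepsilon_j\psi_j$, where $\varepsilon_j\downarrow0$ and $\varepsilon_j(\psi_j+|d\psi_j|)\le2^{-j-1}/\kappa$. The last assertion follows from $|df|=f|dh|/h^2$. ∎

Call a smooth $\omega\ge1$ a *weight* if there is a smooth $\delta:M\to(0,1]$, tending to $0$ at infinity, with
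$$|\sigma(d\delta)|\le\min(1,\omega\delta).$$
Lemma 2 supplies a $\delta$ with $|\sigma(d\delta)|\le1$, and then every smooth $\omega\ge1/\delta$ is a weight.

For a Dirac operator on a complete manifold, $\omega=1$ is a weight. To see this, take $\delta=e^{-r}$, where $r\ge0$ is smooth and proper and $|dr|\le1$.

## 3. A criterion for the index formula

**Proposition 3.** *Let $f\in L^\infty_{\rm loc}$, let $\omega$ be a weight, and let $\phi\in C_c^\infty(M;[0,1])$ equal $1$ near $K$. Suppose that for all large $t$ there is $f_t\in L^\infty_{\rm loc}$, equal to $t$ on $\operatorname{supp}\phi$ and to $f$ outside a compact set. Suppose also that there is $c_0>0$ such that, for every $\Lambda$ and all $t\ge t(\Lambda)$,*
$$c_0t\|\omega u\|\le\|D_{f_t}u\|+t\|\phi u\|\qquad(u\in H^1_c\cap\mathcal H_\Lambda). \tag{5}$$
*Then conclusions 1 and 2 of Theorem A hold.*

*Proof.* Fix $\Lambda$. Note that $D_{f_t}-D_f$ is bounded.

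**Step 1: essential self-adjointness.** Fix $t\ge t(\Lambda)$ with $c_0t\ge2$. Let $u\in\mathcal H_\Lambda$ satisfy $D_fu\in L^2$ in the sense of distributions. By Lemma 1(a), we may apply (5) to $\eta_{\varepsilon,r}u$, where
$$\eta_{\varepsilon,r}=\min\big(1,(\delta-\varepsilon)_+/r\big).$$
Let $\varepsilon\downarrow0$ and put $\eta_r=\min(1,\delta/r)$. Monotone and dominated convergence give
$$2\|\omega\eta_ru\|\le\|D_{f_t}u\|+t\|\phi u\|+\big\|r^{-1}|\sigma(d\delta)|\,\mathbf 1_{\{\delta\le r\}}u\big\|.$$
The last term is at most $\|u\|/r$, so the left side is finite. That term is also at most $\|\omega\eta_ru\|$, so it can be absorbed. Letting $r\to0$ shows that $\omega u\in L^2$.

Since $|\sigma(d\eta_{r,r})|\le2\omega\mathbf 1_{\{\delta\le2r\}}$, the sections $\eta_{r,r}u\in H^1_c$ converge to $u$ in graph norm. Thus $u$ lies in the minimal domain, and (5) extends to $u$.

The projections onto the spaces $\mathcal H_\Lambda$ commute with the maximal operator and converge strongly to $1$. Hence the minimal and maximal domains agree.

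**Step 2: compact resolvent.** Let $u_k\in\mathcal H_\Lambda$ tend weakly to $0$, with $\|u_k\|+\|D_fu_k\|\le1$. By Lemma 1(a) and Rellich's theorem, $u_k\to0$ in $L^2_{\rm loc}$.

Given a large $t$, choose $\eta\in C_c^\infty(M;[0,1])$ equal to $1$ on $\operatorname{supp}\phi\cup\{f_t\ne f\}$. By (5),
$$c_0t\|(1-\eta)u_k\|\le1+\|\sigma(d\eta)u_k\|.$$
So $\limsup\|u_k\|\le1/(c_0t)$. Since $t$ is arbitrarily large, $u_k\to0$. This proves conclusion 1.

**Step 3: a closed model.** Choose a compact domain with smooth boundary whose interior $U'$ contains $\operatorname{supp}\phi$. Let $X$ be its double, and extend $E^+$ to $X$ by doubling.

Define $E^-$ on $X$ by gluing $E^-|_{U'}$ to $E^+|_{X\setminus K}$ by means of $\Psi^+$. This is possible because $\Psi^+$ is invertible off $K$, by (T2) with $\xi=0$. Then $\Psi^+$ extends to $X$ and remains invertible off $K$. Choose metrics that agree with the given ones on a neighbourhood $U\subset U'$ of $\operatorname{supp}\phi$.

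Choose $\rho\in C^\infty(X;[0,1])$ and $\chi\in C_c^\infty(U;[0,1])$, with $\rho=0$ near $\operatorname{supp}\phi$ and $\chi=1$ near $\rho^{-1}(0)$. Let $B_h$ be a semiclassical quantization of $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ on $E^+$, averaged over $G$; see [Zw] for the calculus. Put
$$A_h=h\chi D^++\Psi^+(1+\rho B_h\rho).$$
Its semiclassical principal symbol is $a$, and for fixed $h$ its classical principal symbol is $ha_1$, where
$$a=\chi\sigma^+(\xi)+(1+\rho^2\langle\xi\rangle)\Psi^+,\qquad a_1=\chi\sigma^+(\xi)+\rho^2|\xi|\Psi^+.$$

For $x\notin K$, $\xi\in (T_G^*X)_x$ and $\tau>0$, the map
$$\chi\sigma^+(\xi)+\tau\Psi^+=\tau\big(\sigma^+(\chi\xi/\tau)+\Psi^+\big)$$
is invertible. This has two consequences.

* The symbol $a_1$ is invertible on $T^*_GX\setminus0$. (Where $\rho=0$, use (T1).) So $A_h$ is transversally elliptic.
* The symbol $a$ is invertible on $T^*_GX$ over $X\setminus K$. Since it equals $\sigma^++\Psi^+$ near $K$, it represents the extension by zero of the class of $\sigma^++\Psi^+$.

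As $a-a_1$ is bounded, the two symbols define the same class. By the definition of the topological index,
$$\operatorname{ind}_GA_h=\operatorname{ind}_G^{\rm top}(\sigma+\Psi). \tag{6}$$

The operator $A_h^*A_h+h^2\sum L_k^*L_k+\phi^2$ has semiclassical principal symbol
$$a^*a+\sum\xi(X_k)^2+\phi^2.$$
This symbol is positive definite everywhere. Its leading homogeneous part is positive definite for $\xi\ne0$. It is therefore bounded below by a positive multiple of $\langle\xi\rangle^2$. Gårding's inequality gives, for small $h$,
$$\|w\|^2\le C\big(\|A_hw\|^2+h^2\|Lw\|^2+\|\phi w\|^2\big).$$
The same argument applies to $A_h^*$.

Put $T=tA_{1/t}$. For $w\in H^1(X)\cap\mathcal H_\Lambda$ and large $t$, the middle term can be absorbed. We obtain
$$t\|w\|\le C(\|Tw\|+t\|\phi w\|),\qquad t\|w\|\le C(\|T^*w\|+t\|\phi w\|). \tag{7}$$

**Step 4: comparison.** Restrict all operators to one isotypic component contained in $\mathcal H_\Lambda$. By transversal ellipticity, $T$ and $T^*$, with domain $H^1$, are mutually adjoint Fredholm operators there. Put $P=D_{f_t}^+$, and consider
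$$\mathcal T=\begin{pmatrix}P&-t\phi\\ t\phi&T^*\end{pmatrix}$$
from $L^2(M,E^+)\oplus L^2(X,E^-)$ to $L^2(M,E^-)\oplus L^2(X,E^+)$. The off-diagonal entries use the common open set $U$. They are bounded, and the domain embeds compactly in $L^2$. Hence $\operatorname{ind}\mathcal T=\operatorname{ind}P-\operatorname{ind}T$.

By construction, $T\phi u=\phi Pu-i\sigma(d\phi)u$. Therefore
$$\|\mathcal T(u,w)\|^2=\|Pu\|^2+t^2\|\phi u\|^2+\|T^*w\|^2+t^2\|\phi w\|^2+2t\operatorname{Re}\langle-i\sigma(d\phi)u,w\rangle.$$
By (5) and (7), this is at least $(c_1t^2-Ct)(\|u\|^2+\|w\|^2)$ for some $c_1>0$. So $\mathcal T$ is injective for large $t$.

The same computation applies to $\mathcal T^*$, because $T^*\phi u=\phi P^*u-i\sigma(d\phi)u$. Thus $\operatorname{ind}P=\operatorname{ind}T$.

Finally, $P-D_f^+$ is bounded, so $\operatorname{ind}P=\operatorname{ind}D_f^+$ by Step 2. Together with (6), this proves conclusion 2. ∎

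## 4. Proofs of Theorem A and Theorem C(2)

Choose $\phi_j\in C_c^\infty(M;[0,1])$, $j\ge0$, with locally finite supports $Y_j$, such that $\sum\phi_j^2=1$ and $\phi_0=1$ near $K$. Put $C_0=1$, and $C_j=C_{Y_j}$ for $j\ge1$.

Choose a weight with $\omega^2\ge\sum|\sigma(d\phi_j)|^2$. Since $\sum\phi_jd\phi_j=0$, for any $f$ and any $u\in H^1_c\cap\mathcal H_\Lambda$ we have
$$\sum_j\mathcal N_f(\phi_ju)\le\|D_fu\|^2+\|\omega u\|^2+2\Lambda^2\|u\|^2. \tag{8}$$

**Lemma 4.** *There are numbers $M_j\ge1$, tending to infinity, with the following property. Let $\nabla'$ be any smooth Hermitian connection on $E$, and let $\lambda,\lambda'\ge1$. Suppose that on a subspace $S\subset L^2\cap H^1_{\rm loc}$,*
$$\sum_jC_j^{-1}\|\nabla'(\phi_ju)\|^2\le\lambda^2\|u\|^2,\qquad\sum_jM_j^2\|\phi_ju\|^2\le\lambda'^2\|u\|^2.$$
*Then $\dim S\le(2\lambda)^n\log(2\lambda')$.*

*Proof.* On a closed manifold, every Hermitian connection satisfies
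$$\operatorname{Tr}e^{-s\nabla'^*\nabla'}\le\operatorname{rk}(E)\operatorname{Tr}e^{-s\Delta},$$
where $\Delta$ is the scalar Laplacian [HSU]. So, for $R\ge1$, the number of eigenvalues of $\nabla'^*\nabla'$ not exceeding $R$ is $O(R^{n/2})$, uniformly in $\nabla'$.

Embed a neighbourhood of $Y_j$ isometrically in a closed manifold, and extend the bundle and the connection. We obtain $b_j\ge1$, independent of $\nabla'$ and $\lambda$, such that
$$\|\nabla'w\|^2\ge4C_j\lambda^2\|w\|^2$$
on a subspace of codimension at most $b_j(2\lambda)^n$ in the $H^1$ sections supported in $Y_j$. Put $M_j=\exp(b_0+\dots+b_j)$.

For the indices with $M_j\le2\lambda'$, these codimensions add up to at most $(2\lambda)^n\log(2\lambda')$. If $\dim S$ were larger, some non-zero $u\in S$ would have $\phi_ju$ in the corresponding subspace for all these indices.

By the first hypothesis, these indices would contribute at most $\|u\|^2/4$ to $\sum\|\phi_ju\|^2$. By the second, so would the remaining indices. This contradicts $\sum\|\phi_ju\|^2=\|u\|^2$. ∎

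**Choice of $\kappa$.** By Lemma 2 there is a smooth $f_*\ge1$, constant on $Y_0$, such that
$$f_*^2\ge C_j\omega^2,\qquad|df_*|\le f_*^2/C_j\qquad\text{on }Y_j,\ j\ge1.$$
Choose a continuous $\kappa$ with $\kappa\ge\max(C_j,M_jf_*)$ on every $Y_j$. Let $f$ satisfy (2). Then $f/f_*\to\infty$ at infinity.

**Proof of A(1) and A(2).** Let $t_0$ be the value of $f_*$ on $Y_0$. Put
$$s=t/t_0,\qquad f_t=\max(f,sf_*).$$
Then $f_t=f$ outside a compact set. For large $t$, we have $f_t=sf_*$ on $Y_0$ and on the exceptional compact set in (2). Hence $f_t=t$ on $Y_0$, and $|df_t|\le f_t^2/C_j$ almost everywhere on $Y_j$ for $j\ge1$.

Lemma 1(b) and (8) give
$$s^2\sum_{j\ge1}\|\omega\phi_ju\|^2\le\sum_{j\ge1}C_j^{-1}\|f_t\phi_ju\|^2\le\|D_{f_t}u\|^2+3\Lambda^2\|\omega u\|^2.$$
Adding the term $j=0$, we get
$$(s^2-3\Lambda^2)\|\omega u\|^2\le\|D_{f_t}u\|^2+s^2\big(\max\nolimits_{Y_0}\omega^2\big)\|\phi_0u\|^2.$$
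For large $t$ this implies (5) with $\phi=\phi_0$. Proposition 3 applies. ∎

**Proof of A(3).** Put
$$q_j(u)=C_j^{-1}\big(\|\nabla(\phi_ju)\|^2+\|f\phi_ju\|^2\big)+M_j^2\|\omega\phi_ju\|^2.$$
For all but finitely many $j$, condition (2) holds on $Y_j$. There $f^2\ge C_jM_j^2\omega^2$, and Lemma 1(b) gives $q_j(u)\le2\mathcal N_f(\phi_ju)$. For the remaining $j$, Lemma 1(a) gives the same bound with a larger constant.

Sum over $j$ and use (8). Since $M_j\to\infty$, the resulting term $C\|\omega u\|^2$ is at most $\frac12\sum q_j(u)+C'\|u\|^2$. Hence
$$\sum_jq_j(u)\le C_f\big(\|D_fu\|^2+\Lambda^2\|u\|^2\big), \tag{9}$$
with $C_f$ independent of $\Lambda$. By Step 1 above and Fatou's lemma, (9) holds on all of $\operatorname{dom}D_f\cap\mathcal H_\Lambda$.

Apply Lemma 4 to the spectral subspace of $D_f|_{\mathcal H_\Lambda}$ for $[-\Lambda,\Lambda]$, with $\lambda=\lambda'=C\Lambda$. This gives the eigenvalue bound.

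For $\varphi\in C^\infty(G)$, put $\pi(\varphi)=\int\varphi(g)g\,dg$. On an isotypic component where $-\sum L_k^2=\ell^2$, this operator has norm at most $C_m\|\varphi\|_{C^{2m}}(1+\ell)^{-2m}$. Take $2m>n$. The eigenvalue bound then shows that $\pi(\varphi)e^{-sD_f^2}$ has trace norm $O(\|\varphi\|_{C^{2m}})$.

So its supertrace, and its traces on $\ker D_f^\pm$, are distributions in $\varphi$. The non-zero eigenspaces cancel in the supertrace, because $D_f$ identifies their even and odd parts equivariantly. ∎

**Proof of C(2).** Let $\mathcal R=D^2-\nabla^*\nabla$ be the Lichnerowicz endomorphism, and let $v^\flat$ be the one-form dual to $v$. Enlarge $\kappa$ so that
$$\kappa\ge\omega^2,\qquad\log\kappa\ge|\mathcal R|+|v|+|dv^\flat|,\qquad\log\kappa\ge C_j\ \text{ on }Y_j.$$
Lemma 2 provides functions $f$ as in the statement. Put $F=1+|f|$ and fix $0<\varepsilon<1/2$.

The operator $D_f$ is the Dirac operator of the Clifford connection $\nabla'=\nabla+ifv^\flat$. Its Lichnerowicz endomorphism $\mathcal R+ic(d(fv^\flat))$ is $O(F^{1+\varepsilon})$.

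For $u\in\ker D_f\cap\mathcal H_\Lambda$ we have $D_f(\phi_ju)=c(d\phi_j)u$. Since $\omega^2=O(F)$, it follows that
$$\sum_j\|\nabla'(\phi_ju)\|^2\le\|\omega u\|^2+C\!\int F^{1+\varepsilon}|u|^2\le C'\!\int F^{1+\varepsilon}|u|^2.$$
Since $C_j\le CF^\varepsilon$ on $Y_j$, estimate (9) gives $\int F^{2-\varepsilon}|u|^2\le C\Lambda^2\|u\|^2$.

By Hölder's inequality and (9), Lemma 4 applies with
$$\lambda=C\Lambda^{(1+\varepsilon)/(2-\varepsilon)},\qquad\lambda'=C\Lambda.$$
As $\varepsilon$ is arbitrary, the bound follows.

For optimality, let $S^1$ act by scalars on $\mathbb C^k$, with the Dolbeault module and constant $\mathbf v\ne0$. Up to a sign, a character and duality, the topological index is $\bigoplus_m\operatorname{Sym}^m\mathbb C^k$ ([At, Lecture 6], [Br1, Thm. 6.5]). So $\dim(\ker D_f\cap\mathcal H_\Lambda)$ grows at least like $\Lambda^k$. ∎

## 5. Proof of Theorem B

Squaring $D_f$ produces the term $df$. To avoid it, we pair $D_fu$ with a multiplier that does not depend on $f$.

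In both cases of the theorem, $\omega$ is a weight and $|d\omega|\le\omega^2$. Choose $\phi$ as in Proposition 3, and put
$$Y=\operatorname{supp}\phi,\qquad\ell=(|v|^2+\phi^2)^{1/2},\qquad\mathbf w=\omega\mathbf v/\ell,\qquad w=\omega v/\ell.$$
Then $|w|\le\omega$, and $w=\omega v/|v|$ off $Y$. We can therefore choose a continuous $\beta\ge\omega$, equal to $\omega+\nu/|v|$ outside a compact set, such that
$$|\mathbf w|+\|\nabla w\|+\|\mu(\mathbf w)\|\le\omega\beta.$$
Condition (3) says that $f|v|/\beta\to\infty$.

Let $J=ic(w)$, which is self-adjoint. In a local orthonormal frame,
$$DJ+JD=i\sum_kc(e_k)c(\nabla_{e_k}w)-2i\mu(\mathbf w)-2iL_{\mathbf w}.$$
Let $u\in H^1_c\cap\mathcal H_\Lambda$. The function $|\mathbf w|$ is invariant, so $|\mathbf w|^{1/2}u\in\mathcal H_\Lambda$. Hence
$$|\langle L_{\mathbf w}u,u\rangle|\le\big\|L(|\mathbf w|^{1/2}u)\big\|\,\big\||\mathbf w|^{1/2}u\big\|\le\Lambda\int|\mathbf w||u|^2.$$
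For every real $\tilde f\in L^\infty_{\rm loc}$ it follows that
$$\|D_{\tilde f}u\|\,\|\omega u\|\ge\operatorname{Re}\langle D_{\tilde f}u,Ju\rangle\ge\int\omega\Big(\frac{\tilde f|v|^2}{\ell}-(n+\Lambda)\beta\Big)|u|^2. \tag{10}$$

Put $f_t=t$ on $Y$, and $f_t=\max(f,t\beta/|v|)$ off $Y$. This function is locally bounded, and by (3) it equals $f$ outside a compact set.

The function $|v|^2/\ell+\phi$ is positive on the compact set $Y$. So there is $c_0>0$, independent of $t$, with
$$f_t|v|^2/\ell+t\phi\ge2c_0t\beta\quad\text{on }M.$$
Take $\tilde f=f_t$ in (10), and add the inequality $t\|\phi u\|\|\omega u\|\ge\int t\phi\omega|u|^2$. For $c_0t\ge n+\Lambda$ we obtain
$$\big(\|D_{f_t}u\|+t\|\phi u\|\big)\|\omega u\|\ge c_0t\int\omega\beta|u|^2\ge c_0t\|\omega u\|^2.$$
This is (5), and Proposition 3 applies. ∎

## 6. Proof of Theorem C(1)

**Reduction to an ODE.** Use coordinates $(x,y_1,y_2,y_3)$ on $\mathbb R\times(\mathbb R/2\pi\mathbb Z)^3$. Let $\mathbf v$ be constant, with $v=\partial_{y_3}$. Index the characters of $G$ so that $e^{-iky_3}$ spans the $k$-th. Let $s_1,s_2,s_3$ be the Pauli matrices. On $E=\mathbb C^2\oplus\mathbb C^2$ put
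$$c(dx)=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad c(dy_j)=\begin{pmatrix}0&is_j\\is_j&0\end{pmatrix},\qquad\nabla=d+iA(x)\,dy_1.$$
Then $|v|=1$ and $\nu$ is constant. So a smooth positive $f(x)$ is admissible if $f'$ is bounded and $f\to\infty$ at both ends.

Write $z=f+iA$ and $w=k+il$, with $k,l\in\mathbb Z$. The section $e^{-i(ly_1+ky_3)}u(x)$ is annihilated by $D_f^+$ exactly when
$$u'=\begin{pmatrix}q&p\\p&-q\end{pmatrix}u,\qquad q+ip=z(x)-w. \tag{11}$$
We shall choose the curve $z$ so that (11) has a non-zero $L^2$ solution for every $w$ in
$$W=\{k+il:\ k\ge2,\ 1\le l\le N_k\}.$$
This gives the claim for $\ker D_f^+$. Since $v$ has no zeros, the index is zero by Theorem B, and the claim for $\ker D_f^-$ follows.

**A family of curves.** Let $\gamma:\mathbb R\to\mathbb C$ come in from $+\infty$ along the real axis to the point $2$. Then, for $k=2,3,\dots$ in turn, let it go up from $k$ to $k+i(N_k+1)$, right by $1/2$, down to the real axis, and right to $k+1$. Round the corners slightly and parametrize by arc length.

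Each $w\in W$ is met exactly once, at a time $s_w$. We have $\gamma(s)=w+i(s-s_w)$ for $|s-s_w|\le1/4$, and $|\gamma(s)-w|\ge1/4$ otherwise.

Choose $\zeta\in C_c^\infty((-\frac14,\frac14);[0,\frac18])$ with $\zeta(0)>0$. For $a$ in the compact cube $[-1,1]^W$ put
$$z_a(x)=\gamma(\varepsilon x)+\sum_{w\in W}a_w\zeta(\varepsilon x-s_w).$$
There is $d_0>0$, independent of $w$ and $\varepsilon$, such that $|z_a-w|\ge d_0$ whenever $a_w=\pm1$. Fix $\varepsilon>0$ so small that $|z_a'|\le d_0^2$ for all $a$. Every $f=\operatorname{Re}z_a$ is admissible.

**The matching function.** Fix $w\in W$. Choose $R$ such that $q\ge1$ for $|x|\ge R$ and all $a$. For a real solution of (11), the function $Q=u_1^2-u_2^2$ satisfies $Q'=2q|u|^2$.

A solution is square-integrable on $[R,\infty)$ exactly when $Q\le0$ on that whole half-line. Indeed, if $Q\le0$ there, then $2\int_R^\infty|u|^2\le-Q(R)$. If instead $Q(x_0)>0$ for some $x_0\ge R$, then $|u|^2\ge Q(x_0)$ for all $x\ge x_0$.

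Thus the square-integrable solutions form a proper subspace. It is non-zero: take a limit of solutions with $|u(R)|=1$ and $Q(x_j)<0$, where $x_j\to\infty$. So it is a line. The condition $Q\le0$ is closed under limits in $a$ and in the initial value, and $\mathbb{RP}^1$ is compact. Hence this line depends continuously on $a$.

Likewise, the solutions that are square-integrable at $-\infty$ form a continuously varying line, characterized by $Q\ge0$ on $(-\infty,-R]$.

Use Prüfer coordinates $u=r(\cos\frac\theta2,\sin\frac\theta2)$, so that $Q=r^2\cos\theta$. The two lines have continuous angle functions $\theta_-$ and $\theta_+$, normalized by
$$|\theta_-|\le\pi/2\ \text{ on }(-\infty,-R],\qquad|\theta_+-\pi|\le\pi/2\ \text{ on }[R,\infty).$$
The function $\Theta_w(a)=\theta_-(0)-\theta_+(0)$ is continuous on the cube. If $\Theta_w(a)\in2\pi\mathbb Z$, the lines coincide, and (11) has a non-zero $L^2$ solution.

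**Values on the faces $a_w=\pm1$.** On these faces write $z_a-w=\varrho e^{i\alpha}$, with $\alpha$ continuous and $|\alpha|<\pi/2$ for $x\le-R$. Then $|\alpha-2\pi m|<\pi/2$ for $x\ge R$, for some integer $m$.

By continuity, $m$ is constant on each face. Its values on the two faces differ by one, because changing $a_w$ from $-1$ to $1$ moves the curve once across $w$. Call these values $m_w$ and $m_w+1$.

For $\psi=\theta-\alpha$, equation (11) becomes
$$\psi'=-2\varrho\sin\psi-\alpha',\qquad r'/r=\varrho\cos\psi.$$
Here $|\alpha'|\le d_0^2/\varrho\le\varrho$. So the interval $|\psi|\le\pi/4$ is forward invariant, and the interval $|\psi-\pi|\le\pi/4$ is backward invariant. Taking limits of initial value problems, we find in each interval a solution defined on all of $\mathbb R$. Call these $\psi_-$ and $\psi_+$ respectively.

Since $\varrho\ge d_0$, the corresponding solutions $u$ decay exponentially at $-\infty$ and $+\infty$ respectively. The normalizations then force
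$$\theta_-=\alpha+\psi_-,\qquad\theta_+=\alpha+\psi_+-2\pi m.$$
Hence $|\Theta_w-(2m-1)\pi|\le\pi/2$. It follows that $\Theta_w-2\pi m_w$ has opposite signs on the two faces.

**Simultaneous matching.** We use the Poincaré–Miranda argument. Choose the sign in $F_w=\pm(\Theta_w-2\pi m_w)$ so that $F_w>0$ on the face $a_w=1$. By the Schauder–Tychonoff theorem, the continuous self-map
$$a\mapsto\big(\max(-1,\min(1,a_w-F_w(a)))\big)_{w\in W}$$
of the cube has a fixed point. The sign conditions exclude $a_w=\pm1$ at that point. So $F_w(a)=0$ for all $w\in W$, and $z_a$ is the required curve. ∎

## 7. Applications

### 7.1. Proper actions of non-compact groups

Let a Lie group $\Gamma$ act properly and isometrically on a complete manifold $M$. Let $D$ be a $\Gamma$-invariant Dirac operator. Let $v$ be induced by an equivariant map $M\to\operatorname{Lie}\Gamma$, and suppose its zero set is cocompact.

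First let $\Gamma$ be almost connected, with maximal compact subgroup $G$. Write $\operatorname{Lie}\Gamma=\mathfrak g\oplus\mathfrak p$ and $M=\Gamma\times_GS$. Give $TM|_S=TS\oplus\mathfrak p$ the orthogonal sum metric, with Clifford action $c_{\mathfrak p}$. The $TS$-component of $v$ is tangent to the $G$-orbits.

We use the sign conventions of Hochs and Song. Their induction theorem [HS2, §3.1] identifies their index with the $G$-index of $D^S-ifc_{\mathfrak p}(v)$ on $S$. Here $D^S$ has symbol $ic_{\mathfrak p}(\xi)$, and $f^2/(|df|+f+1)$ must exceed a certain fixed function.

**Corollary 5.** *The Hochs–Song index equals $\operatorname{ind}^{\rm top}_G\big(ic_{\mathfrak p}(\xi-v)\big)$, computed on $S$. No condition is needed on the values of the taming map along $S$.*

*Proof.* On $T^*_GS$ the symbol has square $|\xi|^2+|v|^2$, so the pair is tamed. Lemma 2, with $\kappa$ large, gives an $f$ satisfying both (2) and the condition of Hochs and Song. Apply Theorem A. ∎

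Now let $\Gamma$ be unimodular, with any number of components. Let $\chi$ be a cutoff function, so that $\int_\Gamma\chi(gx)^2dg=1$. The invariant index $\operatorname{ind}_\Gamma(E,\mathbf v)$ of [HM, Br2] is the index of $D+ifc(v)$ on $\Gamma$-invariant sections $s$, with the norm $\|\chi s\|$. Here $f$ is any function satisfying (1) at infinity in $M/\Gamma$.

Assume $M$ is connected. We may also assume that the action is effective, after dividing by its compact kernel and replacing $E$ by the subbundle fixed by that kernel. Then $\Gamma$ acts freely and properly on the orthonormal frame bundle $\operatorname{Fr}(M)$. As in Kawasaki's treatment of orbifolds (see also [PR]), we pass to the $O(n)$-manifold
$$N=\operatorname{Fr}(M)/\Gamma.$$
The pull-back of $E$ descends to $N$. A covector $\xi\in T^*_{O(n)}N$ corresponds to a covector $\xi_M$ on $M$ that annihilates the $\Gamma$-orbits.

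**Corollary 6.** *$\operatorname{ind}_\Gamma(E,\mathbf v)$ is the multiplicity of the trivial representation in $\operatorname{ind}^{\rm top}_{O(n)}\big(ic(\xi_M+v)\big)$, computed on $N$.*

*Proof.* The $\Gamma$-invariant sections on $M$ are the $O(n)$-invariant sections on $N$. Give $N$ an invariant metric whose volume is proportional to the quotient measure. Its $L^2$-norm is then proportional to $\|\chi s\|$.

The operator $D$ is symmetric for this norm. Indeed, the defect of symmetry has the form $\int Z(\chi^2)$, for an invariant complex vector field $Z$ with cocompact support. By unimodularity this integral vanishes, since the $\Gamma$-average of $Z(\chi^2)$ is $Z(1)=0$.

Let $H_k$ be the standard horizontal vector fields on $\operatorname{Fr}(M)$. The operator $\sum c(e_k)\nabla_{H_k}$ descends to $N$. Let $D_N$ be its symmetric part. It agrees with $D$ on invariant sections, and its symbol on $T^*_{O(n)}N$ is $ic(\xi_M)$.

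Since $\xi_M\perp v$, the pair $(D_N,ic(v))$ is tamed, although $D_N$ is generally not elliptic. Lemma 2, with $\kappa$ large, gives an $f$ that satisfies (2) on $N$ and (1) on $M$. Apply Theorem A and take invariants. ∎

### 7.2. Every transversally elliptic index occurs

**Corollary 7.** *The index of any $G$-transversally elliptic pseudodifferential operator on a closed manifold equals $\operatorname{ind}_G(D+f\Psi)$ for some tamed pair on a Euclidean representation of $G$, where $D$ is a constant-coefficient Dirac operator.*

*Proof.* Embed the manifold in a representation $R$, and then in $R\times R$. Push-forward of symbols preserves the index [At, Thm. 4.3]. Represent the pushed-forward class on $R$ by a smooth odd self-adjoint symbol $p(x,\xi)$ on a trivial bundle.

The class on $R\times R$ is the graded product of $p$ with the Bott symbol $b(y,\eta)$. The latter is real-linear in $(y,\eta)$, and $b^2=|y|^2+|\eta|^2$. For $0\le s\le1$ put
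$$p_s=p\big(x,(1-s)\xi+sy\big)\mathbin{\hat\otimes}1+1\mathbin{\hat\otimes}b(y-s\xi,\eta).$$
Suppose $p_s$ is not invertible at a point of $T^*_G(R\times R)$. Then $\eta=0$ and $y=s\xi$. Hence $(x,\xi)\in T_G^*R$, and $p(x,(1-s+s^2)\xi)$ is not invertible. Since $1-s+s^2\ge3/4$, all such points lie in a fixed compact set.

So $p_0$ and $p_1$ define the same class. Finally, $p_1=\sigma+\Psi$, where
$$\sigma=1\mathbin{\hat\otimes}b(-\xi,\eta),\qquad\Psi=p(x,y)\mathbin{\hat\otimes}1+1\mathbin{\hat\otimes}b(y,0).$$
This pair is tamed, and Theorem A applies. ∎

## References

[At] M. F. Atiyah, *Elliptic operators and compact groups*, Lecture Notes in Math. 401, Springer, 1974.

[Br1] M. Braverman, *Index theorem for equivariant Dirac operators on non-compact manifolds*, K-Theory 27 (2002); arXiv:math-ph/0011045.

[Br2] M. Braverman, *The index theory on non-compact manifolds with proper group action*, J. Geom. Phys. 98 (2015); arXiv:1403.7587.

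[Bu] U. Bunke, *A K-theoretic relative index theorem and Callias-type Dirac operators*, Math. Ann. 303 (1995).

[CN] C. Carvalho, V. Nistor, *An index formula for perturbed Dirac operators on Lie manifolds*, arXiv:1112.6058.

[Fu] H. Fujita, *Deformation of Dirac operators along orbits and quantization of non-compact Hamiltonian torus manifolds*, arXiv:2001.02280.

[HM] P. Hochs, V. Mathai, *Geometric quantization and families of inner products*, Adv. Math. 282 (2015).

[Hö] L. Hörmander, *The Weyl calculus of pseudo-differential operators*, Comm. Pure Appl. Math. 32 (1979).

[HS1] P. Hochs, Y. Song, *An equivariant index for proper actions I*, J. Funct. Anal. 272 (2017); arXiv:1512.07575.

[HS2] P. Hochs, Y. Song, *An equivariant index for proper actions II: properties and applications*, J. Noncommut. Geom. 12 (2018); arXiv:1602.02836.

[HSU] H. Hess, R. Schrader, D. A. Uhlenbrock, *Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds*, J. Differential Geom. 15 (1980).

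[LRS] Y. Loizides, R. Rodsphon, Y. Song, *A KK-theoretic perspective on deformed Dirac operators*, Adv. Math. 380 (2021); arXiv:1907.06150.

[MZ] X. Ma, W. Zhang, *Transversal index and $L^2$-index for manifolds with boundary*, in *Metric and Differential Geometry*, Progr. Math. 297, Birkhäuser, 2012.

[NNO] G. Nenciu, I. Nenciu, R. Obermeyer, *Essential self-adjointness of symmetric first-order differential systems and confinement of Dirac particles on bounded domains in $\mathbb R^d$*, arXiv:2010.09816.

[PR] I. Prokhorenkov, K. Richardson, *Natural equivariant Dirac operators*, arXiv:0805.3340.

[Zw] M. Zworski, *Semiclassical analysis*, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.
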